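\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Velocity Rounding Method for Averaging Lemmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the averaging lemma of Jabin, Lin and Tadmor for kinetic equations with mixed integrability and a singular source. Rounding the velocity field to a lattice leaves finitely many transport equations with constant speeds. Along each line of the lattice their solutions are almost orthogonal, as an integration by parts shows. No singular integral, positive commutator or interpolation theorem is needed, and one computation covers all Lebesgue exponents, including $1$ and $\infty$.
\end{abstract}

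\section{Introduction}

\subsection{Short background on averaging lemmas}

This note concerns the kinetic transport equation
\begin{equation}\label{transport}
\varepsilon\partial_t f+a(v)\cdot\nabla_x f=(-\Delta_v)^{\alpha/2}g
\qquad\text{in }\mathcal D'\big((0,T)\times\R^n_x\times\R^n_v\big),
\end{equation}
where all functions are real-valued. \textbf{Averaging lemmas} assert that
\[
\rho_\phi(t,x):=\int f(t,x,v)\phi(v)\,dv
\]
gains a fraction of a derivative in $x$, although $f$ itself does not. The $L^2$ theory goes back to \cite{Agoshkov,GLPS}, and the $L^p$ theory was developed by interpolation, notably in \cite{DLM}.

Jabin, Lin and Tadmor \cite{JLT} showed that high integrability of $f$ can make up for low integrability of $g$. Ars\'enio and Lerner \cite{AL} found the same principle for $a(v)=v$. Both works construct a singular integral operator whose commutator with the transport operator is positive. Arguments in physical space are known in other settings: in dimension one under a sign condition on $f$ \cite{GP}, for solutions with regularity in $v$ \cite{Niebel}, and for fields depending on $x$, with a smaller gain \cite{AGV}. Our purpose is to prove the main theorem of \cite{JLT} by an elementary argument in physical space.

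\subsection{Rounding method with a two-stream identity}

We start with two streams whose constant velocities differ in one coordinate. Write $\partial_j=\partial_{x_j}$ and let $e_j$ be the $j$-th coordinate vector.

\begin{lemma}\label{streams}
Let $u,\tilde u\in W^{1,1}((0,T),H^2(\R^n))$ satisfy
\[
\varepsilon\partial_tu+c\cdot\nabla u=r,\qquad
\varepsilon\partial_t\tilde u+(c+\lambda e_j)\cdot\nabla\tilde u=\tilde r,
\]
with $c\in\R^n$ and $\lambda\in\R$. Then
\[
\lambda\int\partial_ju\,\partial_j\tilde u\,dx
=\varepsilon\frac{d}{dt}\int u\,\partial_j\tilde u\,dx
+\int(\tilde r\,\partial_ju-r\,\partial_j\tilde u)\,dx.
\]
\end{lemma}

\begin{proof}
The two equations give
\[
\varepsilon\frac{d}{dt}\int u\,\partial_j\tilde u
=\int(r-c\cdot\nabla u)\,\partial_j\tilde u
-\int\partial_ju\,(\tilde r-c\cdot\nabla\tilde u-\lambda\partial_j\tilde u).
\]
The terms containing $c$ cancel after integration by parts.
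\end{proof}

We shall round $a(v)$ to the lattice $\delta\Z^n$, so that $\rho_\phi$ becomes a sum of streams. By Lemma \ref{streams}, two streams which are $k$ steps apart on a lattice line have a correlation that decays like $1/|k|$. We add these correlations in absolute value, and use the Cauchy--Schwarz inequality to add different lines. The harmonic series costs a logarithm, which is harmless because the theorem concerns an open range of Sobolev exponents.

Section \ref{results} states the theorem and compares the argument with earlier ones. The proof is in Section \ref{proofs}. The appendix contains two examples about the statement, which the proof does not use.

\section{Main result}\label{results}

\subsection{The velocity averaging theorem}

As in \cite{JLT}, the field $a:\R^n\to\R^n$ is Lipschitz and satisfies
\begin{equation}\label{condition}
a\text{ is one-to-one},\qquad J_{a^{-1}}\in L^\gamma,\qquad 2\le\gamma\le\infty.
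\end{equation}
Here $J_{a^{-1}}$ is the Jacobian in the change of variables formula
$|a^{-1}(Q)|=\int_Q|J_{a^{-1}}|$, extended by zero outside the range of $a$. Only its $L^\gamma$ norm on the compact set $a(\operatorname{supp}\phi)$ will be used. We write $p'$ for the conjugate exponent of $p$, and put
\[
\ell=\frac{\gamma-2}{\gamma-1}=2-\gamma',\qquad
d_1=n\Big(\frac1{p_2}+\frac1{q_2}-\ell\Big)_+,\qquad
d_2=n\Big(\frac2{p_2}-\ell\Big)_+,
\]
\[
d_3=n\Big(\frac1{p_1}+\frac1{q_1}-1\Big)_+,\qquad
d_4=n\Big(\frac2{p_1}-1\Big)_+,
\]
\[
\theta=\min\Big\{\frac{1-(d_3-d_4)}{\alpha+1+(d_1-d_2)},\,1\Big\},\qquad
S=\frac12\big\{(1-d_2)\theta-d_4\big\}.
\]
If the denominator vanishes, we take $\theta=1$.

\begin{theorem}[{\cite[Theorem 2]{JLT}}]\label{main}
Let $\alpha\ge0$, $T>0$, $0<\varepsilon\le1$, and let $a$ be Lipschitz with \eqref{condition}. Let $p_1,p_2,q_1,q_2\in[1,\infty]$, with $\theta$ and $1-d_2$ not both negative. Suppose that
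\[
f\in X:=L^\infty\big([0,T],L^{p_1}(\R^n_x,L^{p_2}(\R^n_v))\big),\quad
g\in Y:=L^1\big([0,T],L^{q_1}(\R^n_x,L^{q_2}(\R^n_v))\big)
\]
satisfy \eqref{transport}. Then for every $\phi\in C_c^\infty(\R^n)$, every ball $B_R(x_0)$ and every $s<S$,
\[
\|\rho_\phi\|^2_{L^2([0,T],H^s(B_R(x_0)))}\le C\big(\|f\|_X^2+\|g\|_Y^2\big).
\]
The constant $C$ is independent of $\varepsilon$, $x_0$, $f$ and $g$. It depends on $a$ only through $\operatorname{Lip}(a)$, $|a(0)|$ and $\|J_{a^{-1}}\|_{L^\gamma}$.
\end{theorem}

\begin{remark}\label{reading}
Two points are made explicit here. First, the sign condition is not printed in the statement in \cite{JLT}, but it is implicit in the proof, where $\theta$ is the value given to a parameter $s_1\ge0$. If two negative factors are allowed in $(1-d_2)\theta$, the statement becomes false. Second, the printed list of dependencies of $C$ is incomplete: $C$ must depend on $\phi$ by homogeneity, and it must also depend on $|a(0)|$. The appendix gives an example for each point.
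\end{remark}

\begin{remark}
Lemma \ref{cells} below is stronger than we need. With it, the same proof gives Theorem \ref{main} with $d_1/\gamma'$ and $d_2/\gamma'$ in place of $d_1$ and $d_2$. For instance, when $n=1$, $\alpha=0$ and $\gamma=p_i=q_i=2$, this raises $S$ from $0$ to $1/4$.
\end{remark}

\subsection{Relation to earlier proofs}

\begin{itemize}
\item \textit{The commutator method \cite{JLT}.} From this work we take the mollification in $v$ at a scale tied to the scale in $x$, in the spirit of \cite{DL}, and the final choice of that scale. The proof there then rewrites the equation in the variable $a(v)$, applies a multiplier built from Riesz transforms and a Bessel potential on each dyadic shell, and recovers $\rho_\phi$ from a negative Sobolev norm in velocity. It relies on Calder\'on--Zygmund theory, distinguishes cases according to which $d_i$ vanish, and needs a further argument when an exponent equals $1$. Here Lemma \ref{streams} and H\"older's inequality replace these steps.

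\item \textit{The energy method \cite{AL}.} Treating one coordinate at a time, with the Cauchy--Schwarz inequality in the transverse velocities, is an idea of Ars\'enio and Lerner. Our weights $1/k$ are a discrete counterpart of their Hilbert transform in $v_j$, but we use none of its cancellation. That cancellation is what lets \cite{JLT,AL} reach endpoint regularity under additional hypotheses. Such endpoints are not part of Theorem \ref{main}, and we do not obtain them.

\item \textit{The interaction identity \cite{GP}.} In dimension one, Lemma \ref{streams} is a form of Varadhan's identity for discrete velocity models. Golse and Perthame applied that identity to averaging, splitting pairs of velocities into close and distant ones. We need no sign condition on $f$ because each pair is divided by its own relative speed. Averaging lemmas on velocity grids also occur in the analysis of numerical schemes \cite{Mischler}.
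\end{itemize}

\section{Proofs}\label{proofs}

\subsection{Main proof}

By homogeneity assume $\|f\|_X^2+\|g\|_Y^2=1$. The constants in $\lesssim$ are of the kind described in Theorem \ref{main}, and never depend on $h$, $\delta$ or $k$ below.

Fix an even, smooth $\eta\ge0$, supported in the unit ball and with integral one, and put $\eta_r=r^{-n}\eta(\cdot/r)$. The function $(-\Delta)^{\alpha/2}\eta$ is bounded and integrable, since away from the origin the kernel of $(-\Delta)^{\alpha/2}$ is a multiple of $|v|^{-n-\alpha}$, and is zero if $\alpha=0$. Fix also $\chi\in C_c^\infty(B_{R+1}(x_0))$, equal to $1$ on $B_R(x_0)$, with $|\chi|+|\nabla\chi|\lesssim1$. We shall prove that
\begin{equation}\label{goal}
E(h):=\int_0^T\|h\nabla\eta_h\star(\chi\rho_\phi)\|_{L^2_x}^2\,dt
\lesssim h^{2S}\log\frac2h,\qquad 0<h\le1.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 1:} Mollification and rounding.}

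Let $0<h\le\delta\le1$ and $V=\operatorname{supp}\phi$. Put $b(v)=\delta\lfloor a(v)/\delta\rfloor$, with the integer part taken in each coordinate, and let
\[
F=\eta_h\star_x\eta_\delta\star_v(\chi f),\qquad
G=\eta_h\star_x\big((-\Delta)^{\alpha/2}\eta_\delta\big)\star_v(\chi g).
\]
Testing \eqref{transport} with $(y,w)\mapsto\chi(y)\eta_h(x-y)\eta_\delta(v-w)$ gives
\begin{equation}\label{rounded}
\varepsilon\partial_tF+b(v)\cdot\nabla_xF=G+K,
\end{equation}
where
\[
\begin{split}
K(t,x,v)=\iint\Big[&\chi(y)\,\big(b(v)-a(w)\big)\cdot\nabla\eta_h(x-y)\\
&+\eta_h(x-y)\,a(w)\cdot\nabla\chi(y)\Big]\eta_\delta(v-w)f(t,y,w)\,dy\,dw.
\end{split}
\]
To bound these functions, introduce
\[
f^*(t,x)=h^{-n}\int_{B_h(x)\cap B_{R+1}(x_0)}\|f(t,y,\cdot)\|_{L^{p_2}}\,dy,
\]
and define $g^*$ likewise from $\|g(t,y,\cdot)\|_{L^{q_2}}$. For $v\in V$ and $|v-w|\le\delta$ we have $|b(v)-a(w)|\lesssim\delta$ and $|a(w)|\lesssim1\le\delta/h$. So Young's inequality in $v$ gives, pointwise in $(t,x)$,
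\begin{equation}\label{vbounds}
\|F\|_{L^{p_2}(V)}+h\|\nabla_xF\|_{L^{p_2}(V)}+\frac h\delta\|K\|_{L^{p_2}(V)}\lesssim f^*,
\qquad
\|G\|_{L^{q_2}(V)}\lesssim\delta^{-\alpha}g^*.
\end{equation}
Young's inequality in $x$ gives $\|g^*\|_{L^1_tL^{q_1}_x}\lesssim1$ and
$\|f^*\|_{L^\infty_tL^r_x}\lesssim h^{-n(1/p_1-1/r)_+}$ for $r\ge p_1$. The latter bound extends to $1\le r<p_1$, because $f^*$ vanishes outside $B_{R+2}(x_0)$. Taking $r=2$ and $r=q_1'$,
\begin{equation}\label{xbounds}
\operatorname*{ess\,sup}_{t}\int(f^*)^2\,dx\lesssim h^{-d_4},\qquad
\int_0^T\!\!\int f^*g^*\,dx\,dt\lesssim h^{-d_3}.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 2:} Almost orthogonality along lattice lines.}

For $m\in\Z^n$ and a function $\Phi$ of $v$, set
\[
V_m=\{v\in V:\ b(v)=\delta m\},\qquad \Phi_m=\int_{V_m}\Phi\,\phi\,dv.
\]
The cells $V_m$ partition $V$. Assumption \eqref{condition} enters only through the next lemma, which is proved in Section \ref{cellproof}.

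\begin{lemma}\label{cells}
Let $p,q\in[1,\infty]$ and $d=n(1/p+1/q-\ell)_+$. Uniformly in $z\in\Z^n$,
\[
\sum_m|\Phi_m|\,|\Psi_{m+z}|\lesssim\delta^{\,n-d/\gamma'}\|\Phi\|_{L^p(V)}\|\Psi\|_{L^q(V)}.
\]
In particular, the bound holds with the factor $\delta^{n-d}$.
\end{lemma}

Integrating \eqref{rounded} against $\phi$ over $V_m$, we obtain streams with constant velocities:
\[
\varepsilon\partial_tF_m+\delta m\cdot\nabla_xF_m=G_m+K_m.
\]
These functions are compactly supported in $x$, and their $x$-derivatives fall on $\eta_h$. The equation therefore shows that $F_m\in W^{1,1}((0,T),H^2)$. Fix $j$, and for $k\in\Z$ write
\[
\langle\Phi,\Psi\rangle_k=\sum_m\int\Phi_m\Psi_{m+ke_j}\,dx.
\]
Apply Lemma \ref{streams} to $F_m$ and $F_{m+ke_j}$, and sum over $m$:
\begin{equation}\label{identity}
\delta k\,\langle\partial_jF,\partial_jF\rangle_k
=\varepsilon\frac d{dt}\langle F,\partial_jF\rangle_k
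+\langle\partial_jF,G+K\rangle_k-\langle G+K,\partial_jF\rangle_k.
\end{equation}
Put
\[
M_1=\delta^{n-d_2}h^{-2-d_4},\qquad M_2=\delta^{n-1-\alpha-d_1}h^{-1-d_3}.
\]
We use Lemma \ref{cells} at each $(t,x)$, followed by \eqref{vbounds} and \eqref{xbounds}. This gives the following bounds, the first three for almost every $t$:
\begin{align*}
\langle\partial_jF,\partial_jF\rangle_0&\lesssim M_1,\\
|\langle F,\partial_jF\rangle_k|&\lesssim hM_1\le\delta M_1,\\
|\langle\partial_jF,K\rangle_k|+|\langle K,\partial_jF\rangle_k|&\lesssim\delta M_1,\\
\int_0^T\big(|\langle\partial_jF,G\rangle_k|+|\langle G,\partial_jF\rangle_k|\big)\,dt&\lesssim\delta M_2.
\end{align*}
By continuity the second bound also holds at $t=0$ and $t=T$. For $k\ne0$, integrate \eqref{identity} in time and divide by $\delta k$, recalling that $\varepsilon\le1$. For $k=0$, use the first bound. In both cases
\begin{equation}\label{decay}
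\Big|\int_0^T\langle\partial_jF,\partial_jF\rangle_k\,dt\Big|\lesssim\frac{M_1+M_2}{1+|k|}.
\end{equation}

The indices of the nonempty cells form a set of diameter at most $C/\delta$. They therefore lie on $O(\delta^{1-n})$ lattice lines $L$ parallel to $e_j$. By the Cauchy--Schwarz inequality over these lines,
\[
\Big\|\sum_m\partial_jF_m\Big\|_{L^2_x}^2
\lesssim\delta^{1-n}\sum_L\Big\|\sum_{m\in L}\partial_jF_m\Big\|_{L^2_x}^2
=\delta^{1-n}\sum_{|k|\le C/\delta}\langle\partial_jF,\partial_jF\rangle_k.
\]
Multiply by $h^2$, integrate in time, insert \eqref{decay} and sum over $j$:
\begin{equation}\label{key}
\int_0^T\Big\|h\nabla_x\sum_mF_m\Big\|_{L^2_x}^2dt
\lesssim\Big(\delta^{1-d_2}h^{-d_4}+\delta^{-\alpha-d_1}h^{1-d_3}\Big)\log\frac2\delta.
\end{equation}

\medskip
\noindent\textit{\textbf{Step 3:} Choice of the mesh and return to $\rho_\phi$.}

For any $\psi\in L^{p_2'}$ we have $|h\nabla\eta_h\star(\chi\rho_\psi)|\lesssim\|\psi\|_{L^{p_2'}}f^*$. Hence by \eqref{xbounds},
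\begin{equation}\label{trivial}
\int_0^T\|h\nabla\eta_h\star(\chi\rho_\psi)\|_{L^2_x}^2\,dt\lesssim h^{-d_4}\|\psi\|_{L^{p_2'}}^2.
\end{equation}
If $(1-d_2)\theta\le0$, then $2S\le-d_4$, and \eqref{trivial} with $\psi=\phi$ already gives \eqref{goal}.

Otherwise $d_2<1$ and $0<\theta\le1$, and we choose $\delta=h^\theta\in[h,1]$. Since $\eta$ is even,
\[
\eta_h\star(\chi\rho_\phi)=\sum_mF_m+\eta_h\star(\chi\rho_\psi),\qquad
\psi=\phi-\eta_\delta\star\phi,\qquad \|\psi\|_{L^{p_2'}}\lesssim\delta.
\]
By \eqref{trivial}, the last term contributes $O(\delta^2h^{-d_4})$ to $E(h)$, and $\delta^2\le\delta^{1-d_2}$. So \eqref{key} yields
\[
E(h)\lesssim\Big(h^{(1-d_2)\theta-d_4}+h^{1-d_3-(\alpha+d_1)\theta}\Big)\log\frac2h.
\]
The first exponent is $2S$. The second exceeds it by $1-(d_3-d_4)-\theta(\alpha+1+d_1-d_2)$. This is nonnegative by the definition of $\theta$, whose denominator is positive since $d_2<1$. This proves \eqref{goal}.

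It remains to read \eqref{goal} as a Sobolev bound. For $|\xi|\le1$ we have $\hat\eta(\xi)=\int\eta(x)\cos(x\cdot\xi)\,dx\ge\frac12$. For $|\xi|\ge1$, keeping only the range $\frac12\le h|\xi|\le1$ therefore gives
\[
\int_0^1|h\xi|^2|\hat\eta(h\xi)|^2\,\frac{dh}{h^{1+2s}}\gtrsim|\xi|^{2s}.
\]
The frequencies $|\xi|\le1$ are controlled by $\|\chi\rho_\phi\|_{L^\infty_tL^1_x}\lesssim1$. By Plancherel's identity and \eqref{goal}, for every $s<S$,
\[
\int_0^T\|\chi\rho_\phi\|_{H^s(\R^n)}^2\,dt\lesssim1+\int_0^1E(h)\,\frac{dh}{h^{1+2s}}\lesssim1.
\]
As $\chi=1$ on $B_R(x_0)$, Theorem \ref{main} follows. \qed

\subsection{Proof of Lemma \ref{cells}}\label{cellproof}

If $1/p+1/q<\ell$, we lower $p$ until equality holds. This is allowed because $V$ is bounded and $\ell\le1$, and it leaves $d=0$ unchanged. So we may assume
\[
\sigma:=\frac1{p'}+\frac1{q'}=\gamma'-\frac dn.
\]
Let $J_m$ be the $L^\gamma$ norm of $J_{a^{-1}}$ on $a(V)\cap(\delta m+[0,\delta)^n)$. By \eqref{condition} and H\"older's inequality, $|V_m|\le\delta^{n/\gamma'}J_m$. Also $|\Phi_m|\lesssim\|\Phi\|_{L^p(V_m)}|V_m|^{1/p'}$, and similarly for $\Psi$. Thus
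\[
\sum_m|\Phi_m|\,|\Psi_{m+z}|
\lesssim\delta^{n\sigma/\gamma'}\sum_m\|\Phi\|_{L^p(V_m)}\,\|\Psi\|_{L^q(V_{m+z})}\,J_m^{1/p'}\,J_{m+z}^{1/q'}.
\]
The four sequences on the right lie in $l^p$, $l^q$, $l^{\gamma p'}$ and $l^{\gamma q'}$. The first two have norms $\|\Phi\|_{L^p(V)}$ and $\|\Psi\|_{L^q(V)}$, and the last two have norms $\lesssim1$. The reciprocals of the four exponents add up to
\[
2-\sigma+\frac\sigma\gamma=2-\frac\sigma{\gamma'}\ge1.
\]
Since $l^r$ norms decrease with $r$, H\"older's inequality bounds the sum by the product of the four norms. Finally, $n\sigma/\gamma'=n-d/\gamma'$. \qed

\section*{Appendix: Examples for Remark \ref{reading}}

In both examples $\alpha=0$, $\gamma=\infty$, $\varepsilon=T=R=1$, $x_0=0$, $\phi=\eta$ and $0<s<1/2$.

\medskip
\noindent\textit{The sign condition cannot be dropped.} Take $n=3$, $a(v)=v$, $p_1=2$ and $p_2=q_1=q_2=1$. Then $d_1=d_2=3$, $d_3=3/2$ and $d_4=0$, so the formulas give $\theta=-1/2$ and $S=1/2$. Let
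\[
f=\lambda^{3/2}\eta(\lambda x)\eta(v),\qquad g=v\cdot\nabla_xf.
\]
As $\lambda\to\infty$, $\|f\|_X$ is constant and $\|g\|_Y=O(\lambda^{-1/2})$, while $\|\rho_\phi\|_{H^s(B_1)}\gtrsim\lambda^s$.

\medskip
\noindent\textit{The constant depends on $|a(0)|$.} Take $n=1$, $p_1=p_2=\infty$ and $q_1=q_2=1$, so that $S=1/2$. Let $a(v)=A+v$ with $A\ge2$, for which $\operatorname{Lip}(a)=J_{a^{-1}}=1$. The function
\[
f=\eta(v)\cos\Big(\frac{\lambda Ax}{A+v}-\lambda At\Big)
\]
solves \eqref{transport} with $g=0$, and $\|f\|_X\le\|\eta\|_{L^\infty}$. For fixed $\lambda$ and $A\to\infty$, the difference $\rho_\phi-\|\eta\|_{L^2}^2\cos(\lambda x-\lambda At)$ tends to zero in $C^1([-1,1])$, uniformly in $t$. The cosine has $H^s(-1,1)$ norm $\gtrsim\lambda^s$ for large $\lambda$. Hence no constant works for all $A$.

\end{document}
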